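\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}[theorem]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\let\Re\relax
\let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\tr}{tr}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Gop}{\mathfrak{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}

\title{A short proof of the operator level hard edge to bulk transition in $\beta$-ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

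\begin{abstract}
Painchaud proved that the stochastic Bessel operator, written as a canonical system, converges at high energy to the stochastic sine operator: the coefficient matrices, transfer matrices, Weyl--Titchmarsh functions and spectral measures all converge in law. We give a short proof, for all $\beta>0$ and $a>-1$. The two systems are compared only on bounded time intervals, where the martingale central limit theorem is enough. The boundary condition of the limit comes from an exact identity at a fixed time. In this identity the whole future of the operator enters through one point of the unit disk, which is independent of the past.
\end{abstract}

\section{Introduction}

The $\beta$-ensembles are systems of particles on the line that repel each other logarithmically at inverse temperature $\beta>0$. Following a proposal of Edelman and Sutton~\cite{ES}, their local limits have been identified with the spectra of random differential operators. A hard edge gives the stochastic Bessel operator of Ram\'irez and Rider~\cite{RR}, and the bulk gives the stochastic sine operator of Valk\'o and Vir\'ag~\cite{VV17}. Painchaud~\cite{P} showed that the first operator turns into the second far from the edge, when both are viewed as canonical systems. This paper gives a shorter proof of that result, using only standard stochastic calculus and Weyl theory.

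\paragraph{The two operators.}
Fix $\beta>0$ and $a>-1$. Given a standard Brownian motion $B$, the \emph{stochastic Bessel operator} on $(0,\infty)$ is
\[
\Gop h=-\frac1w(ph')',\qquad p(t)=\exp\Bigl(-at-\frac{2}{\sqrt\beta}B(t)\Bigr),\qquad w(t)=e^{-t}p(t).
\]
It carries the condition $h(0)=0$ and, if it is limit circle at infinity, the Neumann condition $\lim_{t\to\infty}p(t)h'(t)=0$. We study $\frac{2}{\sqrt E}(\Gop-E)$ as $E\to\infty$.

Let $\cB$ be the hyperbolic Brownian motion in the upper half-plane $\HH$ given by $\dd\cB=\frac{2}{\sqrt\beta}\Im\cB\dd\tilde W$ and $\cB(0)=i$. Here $\tilde W$ is a standard complex Brownian motion, so its real and imaginary parts are independent standard Brownian motions. For $r\in[0,1)$ put
\[
\tilde R(r)=R\bigl(\cB(-\log(1-r))\bigr),\qquad\text{where}\quad R(x+iy)=\frac1{2y}\begin{pmatrix}1&-x\\-x&x^2+y^2\end{pmatrix}.
\]
The \emph{stochastic sine operator} is $u\mapsto\tilde R^{-1}Ju'$, where $J=\bigl(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\bigr)$. Its boundary conditions are $u(0)\parallel(1,0)$ and, if $\beta>2$, $u(1)\parallel(\Re\cB(\infty),1)$.

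\paragraph{Canonical systems.}
A canonical system is an equation $Ju'=-zHu$ whose \emph{coefficient matrix} $H$ is real, positive semi-definite and locally integrable. Its \emph{transfer matrix} is the matrix solution that equals the identity at time $0$. Its \emph{Weyl--Titchmarsh function} is $z\mapsto u_1(0)/u_2(0)$ on $\HH$. Here $u\ne0$ is the solution that satisfies the right boundary condition in the limit circle case, and $\int u^*Hu<\infty$ in the limit point case. The \emph{spectral measure} is the measure in the Herglotz representation of this function. See~\cite{Rem} for background.

The sine system has coefficient matrix $\tilde R$. For the Bessel system, let $f,g$ solve $\Gop h=Eh$ with $f(0)=g'(0)=1$ and $f'(0)=g(0)=0$. The coefficient matrix of $\frac2{\sqrt E}(\Gop-E)$ is
\[
G_E=\frac{\sqrt E\,w}{2}\begin{pmatrix}h_1^2&h_1h_2\\h_1h_2&h_2^2\end{pmatrix},\qquad h_1=E^{1/4}g,\quad h_2=E^{-1/4}f.
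\]
For $E>1$ we use the same time change as~\cite{P}, namely the $C^1$ bijection $\eta_E\colon[0,1/c_E)\to[0,\infty)$ given by
\[
\eta_E(r)=-2\log(1-c_Er),\qquad c_E=\begin{cases}1-E^{-1/2}&\text{if $\beta>2$ and $a\ge1$,}\\1&\text{otherwise.}\end{cases}
\]
Set $\tilde G_E=\eta_E'\,(G_E\circ\eta_E)$. A time change does not affect the Weyl--Titchmarsh function.

\paragraph{Main results.}
Let $\cI=[0,1)$ if $\beta\le2$ and $\cI=[0,1]$ if $\beta>2$. Throughout, $E$ tends to infinity along an arbitrary fixed sequence, whose terms we may assume to exceed $1$. ``Compactly'' means uniformly on compact sets. The following statements are due to Painchaud, and are numbered as in~\cite{P}.

\begin{theorem}\label{thm.vague}
The Bessel systems and the sine system can be defined on one probability space so that $\tilde G_E\to\tilde R$ in probability, vaguely as matrix-valued measures on $\cI$. In particular, this convergence holds in law.
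\end{theorem}

\begin{corollary}\label{cor.TM}
On the same space, the transfer matrix of $\tilde G_E$ converges to that of $\tilde R$ compactly on $\cI\times\CC$, in probability.
\end{corollary}

\begin{theorem}\label{thm.WT}
On the same space, the Weyl--Titchmarsh function $m_E$ of the Bessel system converges to the Weyl--Titchmarsh function $m$ of the sine system compactly on $\HH$, in probability. The spectral measures converge vaguely in probability. Hence all of these convergences hold jointly in law.
\end{theorem}

In~\cite{P}, Theorem~\ref{thm.WT} rests on the following asymptotics. Our proof does not use them, but they follow quickly from our formulas, so we derive them at the end.

\begin{theorem}\label{thm.asym}
Define $\Gop$ on $\mathbb R$ from a two-sided Brownian motion $B$. Let $h\not\equiv0$ be a real solution of $\Gop h=\lambda h$, $\lambda>0$, with $(h(0),h'(0))$ independent of $B|_{(-\infty,0)}$. Then, with $C_h=(h(0)^2+h'(0)^2)^{1/2}$ and $t\ge0$,
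\[
h(-t)=C_h\lambda^{-1/4}e^{(\frac1{2\beta}-\frac a2-\frac14)t+X(t)}\cos\chi(t),\qquad
h'(-t)=C_h\lambda^{1/4}e^{(\frac1{2\beta}-\frac a2+\frac14)t+X(t)}\sin\chi(t),
\]
where $\sup_{t\ge0}|X(t)|/(1+t^{1/2+\delta})<\infty$ a.s.\ for each $\delta>0$, and the law of $\chi(t)$ modulo $2\pi$ tends to the uniform law as $t\to\infty$.
\end{theorem}

\paragraph{Related work and what is new.}
The proof in~\cite{P} adapts the work of Painchaud and Paquette on the soft edge~\cite{PP}, and refers to that paper and to the thesis~\cite{Pth} for several steps. It has two long parts. The first builds, by discretization and martingale concentration, a quantitative coupling on time intervals of length of order $\log E$, and carries the error bounds over to the hyperbolic Brownian motion. The second identifies the boundary condition for $\beta>2$ at time $\log E$. It needs Theorem~\ref{thm.asym}, a lower bound on a Wronskian, and an extra argument when $|a|<1$.

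Both parts are made unnecessary by Lemma~\ref{lem.bc}, which is the new step. It identifies the boundary condition at a time $s$ that does not depend on $E$, and it needs no estimate on the operator after time $s$. Qualitative convergence on bounded intervals then gives Theorem~\ref{thm.WT} for all $a$ at once. We do not recover the explicit rates in the intermediate coupling estimates of~\cite{P}, which are not part of the statements above.

The other ingredients are known, and we prove them in the form we need. The polar coordinates, the process $Z_E$, the splitting~\eqref{eq.G}, the scaling relation~\eqref{eq.shift} and the idea of bounding the trace separately before and after time $\log E$ come from~\cite{P,PP}. It is also remarked in~\cite{PP} that bounded intervals would suffice for vague convergence on $[0,1)$. Lemma~\ref{lem.osc} and its combination with the martingale central limit theorem follow Holcomb~\cite[Sections~2 and~3]{H}, who proved the transition for the point processes when $a>0$. Related diffusion limits appear in~\cite{VV09,KVV}. The principle that a spread-out Pr\"ufer phase hides a boundary condition is present in~\cite{KS,VV09,KN}, and~\cite{P,PP} apply it to a solution run backwards over a growing interval. We apply it to the forward phase at a fixed time, whose limit is simply Gaussian.

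\paragraph{Organization of the paper.}
Section~\ref{sec.setup} writes the two systems in matching coordinates, and Section~\ref{sec.coupling} compares them on bounded intervals. Theorem~\ref{thm.vague} and its corollary are proved in Section~\ref{sec.vague}, and Theorems~\ref{thm.WT} and~\ref{thm.asym} in Section~\ref{sec.spectral}.

We write $O(1)$ for an adapted process bounded by a constant that depends only on $\beta$ and $a$. Deterministic continuity statements are applied to convergence in probability by passing to a.s.\ convergent subsequences. We say that $Y_{E,s}\to Y$ \emph{in the iterated limit} if
\[
\lim_{s\to\infty}\limsup_{E\to\infty}\PP\bigl[\operatorname{dist}(Y_{E,s},Y)>\varepsilon\bigr]=0\qquad\text{for every }\varepsilon>0.
\]

\section{The two canonical systems and the setup}\label{sec.setup}

\subsection{Basic properties of the Bessel operator}

We use two facts from Sturm--Liouville theory~\cite[Chapter~9]{T}. First, if all solutions of $\Gop h=\lambda h$ lie in $L^2(w)$ for one $\lambda$, then they do for every $\lambda$. This is the limit circle case. Second, for $\lambda\in\HH$ there is a solution $\psi_\lambda\ne0$, unique up to a scalar, that lies in $L^2(w)$ and, in the limit circle case, satisfies the Neumann condition at infinity. It obeys $\psi_\lambda'(0)/\psi_\lambda(0)\in\HH$.

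For $s\ge0$, let $\Gop^s$ be the Bessel operator built from $B(s+\cdot)-B(s)$. Its coefficients are
\begin{equation}\label{eq.shift}
p^s(t)=\frac{p(s+t)}{p(s)},\qquad w^s(t)=\frac{e^sw(s+t)}{p(s)}.
\end{equation}
So $h\mapsto h(s+\cdot)$ maps the solutions for $\Gop$ at $\lambda$ onto the solutions for $\Gop^s$ at $e^{-s}\lambda$.

\begin{lemma}\label{lem.basic}
\emph{(i)} For $\lambda\in\HH$ and $s\ge0$, the ratio $\psi_\lambda'(s)/\psi_\lambda(s)$ lies in $\HH$ and is independent of $B|_{[0,s]}$.

\emph{(ii)} If $|a|<1$, then $\Gop$ is a.s.\ limit circle at infinity.
\end{lemma}

\begin{proof}
(i) By~\eqref{eq.shift}, the shift preserves square integrability, the limit circle property and the Neumann condition. Hence $\psi_\lambda(s+\cdot)$ is the distinguished solution for $\Gop^s$ at $e^{-s}\lambda$. Its logarithmic derivative at $0$ therefore lies in $\HH$ and is a function of $B(s+\cdot)-B(s)$.

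(ii) The solutions at $\lambda=0$ are spanned by $1$ and $\int_0^t1/p$. Since $B(t)=o(t)$ a.s., both are at most $e^{\max(a,0)t+o(t)}$, while $w=e^{-(a+1)t+o(t)}$. So both satisfy $wh^2\le e^{-(1-|a|)t+o(t)}$.
\end{proof}

The Wronskian $p(h_1'h_2-h_1h_2')$ equals $1$. For $z\in\HH$, let $\psi=\psi_{E+z\sqrt E/2}$ and define $u=(u_1,u_2)$ by
\begin{equation}\label{eq.u}
\psi=u_1h_1+u_2h_2,\qquad\psi'=u_1h_1'+u_2h_2'.
\end{equation}
Variation of constants gives $u'=\frac12z\sqrt E\,w\psi\,(-h_2,h_1)$, that is, $Ju'=-zG_Eu$. Also $u^*G_Eu=\frac12\sqrt E\,w|\psi|^2$. The Bessel system inherits its condition at infinity through this correspondence, so $m_E(z)=u_1(0)/u_2(0)$.

\subsection{Polar coordinates}

Put
\[
\omega=\sqrt E\,e^{-t/2},\qquad\theta=\int_0^t\omega,\qquad b=\frac{2a+1}4,\qquad N=bt+\frac{B}{\sqrt\beta},\qquad q=p\omega=\sqrt E\,e^{-2N}.
\]
Let $h\not\equiv0$ be a real solution of $\Gop h=Eh$ with initial data independent of $B$. Define continuous real processes $\rho,\xi$ by
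\begin{equation}\label{eq.zeta}
e^{\rho+i\xi}=\zeta=q^{-1/2}ph'-iq^{1/2}h=q^{-1/2}p\,(h'-i\omega h),
\end{equation}
and set
\[
M(t)=\sqrt2\int_0^te^{-2i\xi}\dd B,\qquad I_j(t)=\int_0^te^{-ij\xi(\tau)}\dd\tau\quad(j=2,4).
\]
We have $(ph')'=-\omega qh$, $h'=(\omega/q)\,ph'$ and $\dd(q^{\mp1/2})=q^{\mp1/2}(\pm\dd N+\frac1{2\beta}\dd t)$. Therefore
\begin{equation}\label{eq.sde}
\dd\zeta=\Bigl(\frac1{2\beta}-i\omega\Bigr)\zeta\dd t+\bar\zeta\dd N.
\end{equation}
It\^o's formula for $\log\zeta$ now gives
\begin{equation}\label{eq.polar}
\rho+i\xi=\rho(0)+i\xi(0)-i\theta+\frac t{2\beta}+\frac M{\sqrt{2\beta}}+bI_2-\frac{I_4}{2\beta}.
\end{equation}

Let $\zeta_1,\zeta_2$ correspond to $h_1,h_2$, so that $\zeta_1(0)=1$ and $\zeta_2(0)=-i$. Unless stated otherwise, $\rho,\xi,M,I_j$ refer to $\zeta_1$, with $\xi(0)=0$. Their dependence on $E$ is left implicit.

\begin{proposition}\label{prop.polar}
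Let $Z_E=-\zeta_2/\zeta_1$ and $y_E=\Im Z_E$. Then $Z_E(0)=i$, $y_E=e^{-2\rho}$, and
\begin{gather}
\dd Z_E=-2iy_E\dd V_E,\qquad\text{where}\quad V_E=\frac M{\sqrt{2\beta}}+bI_2-\frac{I_4}\beta,\label{eq.Z}\\
G_E=\frac{e^{-t/2}}2\Bigl(R(Z_E)-\Re\bigl[e^{2i\xi}S(Z_E)\bigr]\Bigr),\qquad\text{where}\quad S(Z)=\frac1{2\Im Z}\begin{pmatrix}1&-Z\\-Z&Z^2\end{pmatrix}.\label{eq.G}
\end{gather}
\end{proposition}

\begin{proof}
The Wronskian identity reads $\Im(\zeta_1\bar\zeta_2)=1$, which gives $y_E=|\zeta_1|^{-2}$. With $v_j=\bar\zeta_j/\zeta_j$, It\^o's formula and~\eqref{eq.sde} give
\[
\dd Z_E=Z_E(v_2-v_1)\Bigl(\dd N-\frac{v_1}\beta\dd t\Bigr),\qquad\text{and}\qquad Z_E(v_2-v_1)=-\frac{2i}{\zeta_1^2}=-2iy_Ev_1.
\]
Since $v_1=e^{-2i\xi}$, this is~\eqref{eq.Z}. Next, $\sqrt E\,w=qe^{-t/2}$, so
\begin{equation}\label{eq.entries}
(G_E)_{jk}=\tfrac12e^{-t/2}\,\Im\zeta_j\,\Im\zeta_k=\tfrac14e^{-t/2}\Re(\zeta_j\bar\zeta_k-\zeta_j\zeta_k).
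\end{equation}
Substituting $(\zeta_1,\zeta_2)=y_E^{-1/2}e^{i\xi}(1,-Z_E)$ gives~\eqref{eq.G}.
\end{proof}

\subsection{The sine system on the half-line}

Let $W$ be a standard complex Brownian motion and $V=W/\sqrt{2\beta}$. Define $Z$, $y=\Im Z$ and $G$ by
\[
\dd Z=-2iy\dd V,\qquad Z(0)=i,\qquad G=\tfrac12e^{-t/2}R(Z).
\]
Then $\cB(t)=Z(2t)$ is the hyperbolic Brownian motion driven by $\tilde W(t)=-iW(2t)/\sqrt2$, and $\tilde R=\eta'\,(G\circ\eta)$ for $\eta(r)=-2\log(1-r)$. So $G$ is the sine system up to a time change. We write $T$ and $T_E$ for the transfer matrices of $G$ and $G_E$.

Explicitly, $y=\exp(-t/\beta-2\Re V)=e^{-t/\beta+o(t)}$ a.s. The martingale $\Re Z$ thus has finite total bracket, and $Z$ converges a.s.\ to the real number $x_\infty=\Re\cB(\infty)$. It follows that
\[
\tr G=\tfrac14(1+|Z|^2)\exp\bigl((\tfrac1\beta-\tfrac12)t+2\Re V\bigr)
\]
is a.s.\ integrable if $\beta>2$ and a.s.\ not integrable if $\beta\le2$. For $\beta=2$, this is because $\Re V$ spends infinite time above $0$.

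Let matrices act on the Riemann sphere by M\"obius maps, and let $\overline\HH$ be the closure of $\HH$ in the sphere. A canonical system is limit circle exactly when its trace is integrable, and otherwise its nested Weyl disks shrink to a point~\cite[Chapter~3]{Rem}. For $z\in\HH$ this means:
\begin{align}
&\text{if $\beta\le2$, the disks $T(s,z)^{-1}\cdot\overline\HH$ decrease to $\{m(z)\}$ as $s\to\infty$;}\label{eq.LP}\\
&\text{if $\beta>2$, then $T(\infty,z)=\lim_{s\to\infty}T(s,z)$ exists and $m(z)=T(\infty,z)^{-1}\cdot x_\infty$.}\label{eq.LC}
\end{align}

\section{Coupling the systems on bounded intervals}\label{sec.coupling}

\begin{lemma}\label{lem.osc}
There is a constant $C=C(\beta,a)$ such that, for both $\zeta_1$ and $\zeta_2$, for $j\in\{2,4\}$ and for all $s\ge0$,
\[
\EE\sup_{t\le s}|I_j(t)|^2\le\frac{Ce^s}E.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq.polar}, $\dd\xi=-\omega\dd t+O(1)\dd t+O(1)\dd B$. Since $\omega'/\omega$ is constant, It\^o's formula gives
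\begin{equation}\label{eq.parts}
ij\dd I_j=\dd\Bigl(\frac{e^{-ij\xi}}\omega\Bigr)+\frac{O(1)\dd t+O(1)\dd B}\omega.
\end{equation}
On $[0,s]$ we have $1/\omega\le1/\omega(s)$, $\int_0^s\omega^{-1}\le2/\omega(s)$ and $\int_0^s\omega^{-2}\le\omega(s)^{-2}$. Integrate~\eqref{eq.parts}, apply Doob's inequality, and use $\omega(s)^{-2}=e^s/E$.
\end{proof}

\begin{proposition}\label{prop.coupling}
There is a probability space that carries $W$ and, for each $E$ in the sequence, a Brownian motion $B$ driving $G_E$, such that
\[
\xi+\theta\to\Im V,\qquad Z_E\to Z,\qquad\int_0^tG_E\to\int_0^tG
\]
compactly in $t\in[0,\infty)$, in probability.
\end{proposition}

\begin{proof}
\emph{The noise.} The martingale central limit theorem~\cite[Theorem~7.1.4]{EK} states that continuous $\mathbb R^d$-valued martingales started at $0$ converge in law to standard Brownian motion if their brackets converge in probability to $\delta_{jk}t$ for each $t$. Here
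\[
\langle\Re M\rangle=t+\Re I_4,\qquad\langle\Im M\rangle=t-\Re I_4,\qquad\langle\Re M,\Im M\rangle=\Im I_4,
\]
so $M\to W$ in law by Lemma~\ref{lem.osc}. Use Skorokhod's representation theorem to make this convergence almost sure. Then, for each $E$, sample $B$ from its conditional law given $M$, so that each pair $(B,M)$ keeps its law. By~\eqref{eq.polar} and Lemma~\ref{lem.osc}, compactly in probability,
\[
V_E\to V,\qquad\xi+\theta\to\Im V,\qquad y_E=e^{-2\rho}\to y.
\]

\emph{The path.} By~\eqref{eq.Z} we must show that $\int y_E\dd V_E\to\int y\dd V$. This is an elementary case of~\cite{KP}, and we include the argument. Let $y_E^\delta(t)=y_E(\delta\lfloor t/\delta\rfloor)$, and define $y^\delta$ likewise. For fixed $\delta>0$ we have $\int y_E^\delta\dd V_E\to\int y^\delta\dd V$ compactly in probability, because these integrals are finite sums. Now $\dd V_E=O(1)\dd t+O(1)\dd B$ and $\dd y_E=-2y_E\dd\Re V_E$. Gronwall's lemma gives $\EE y_E(t)^2\le C_s$ for $t\le s$, and hence $\EE|y_E(t)-y_E^\delta(t)|^2\le C_s\delta$. By Doob's inequality,
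\[
\EE\sup_{t\le s}\Bigl|\int_0^t(y_E-y_E^\delta)\dd V_E\Bigr|^2\le C_s\delta.
\]
The constants $C_s$ do not depend on $E$ or $\delta$, and the same bound holds for $(y,V)$. Letting $E\to\infty$ and then $\delta\to0$ proves $Z_E\to Z$.

\emph{The matrix.} The first term of~\eqref{eq.G} converges compactly to $G$. For the second, $F_E=e^{-t/2}S(Z_E)$ converges compactly to the continuous function $F=e^{-t/2}S(Z)$. For any $C^1$ matrix function $\Phi$ on $[0,s]$, integration by parts gives
\[
\sup_{t\le s}\Bigl\|\int_0^te^{2i\xi}F_E\Bigr\|\le s\|F_E-\Phi\|_\infty+\|I_2\|_\infty\bigl(\|\Phi\|_\infty+s\|\Phi'\|_\infty\bigr).
\]
Along a subsequence on which $F_E\to F$ and $I_2\to0$ a.s., the right side tends to $s\|F-\Phi\|_\infty$. This can be made arbitrarily small.
\end{proof}

\section{Vague convergence and convergence of solutions}\label{sec.vague}

\subsection{The mass near the right endpoint}

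When $\beta>2$ the interval $\cI$ contains $1$, and we must check that no mass accumulates there. In this case $\eta_E(1)=\log E$ if $a\ge1$, and $\eta_E(1)=\infty$ if $|a|<1$.

\begin{lemma}\label{lem.tail}
If $\beta>2$, then $\int_s^{\eta_E(1)}\tr G_E$ is a.s.\ finite and tends to $0$ in the iterated limit.
\end{lemma}

\begin{proof}
Let $\ell=\log E$, and choose $\delta>0$ with $\gamma=\frac1\beta+\delta<\frac12$. For either of $\zeta_1,\zeta_2$, \eqref{eq.polar} gives
\[
\log|\zeta|^2-\gamma t=(L-\delta t)+\Re\bigl(2bI_2-I_4/\beta\bigr),\qquad L=\sqrt{2/\beta}\,\Re M.
\]
By Lemma~\ref{lem.osc}, the supremum of the last term over $[0,\ell]$ is bounded in $L^2$ uniformly in $E$. Since $\dd\langle L\rangle\le\frac4\beta\dd t$, the process $\exp(\frac{\beta\delta}2(L-\delta t))$ is a supermartingale, so $\PP[\sup_t(L-\delta t)>x]\le e^{-\beta\delta x/2}$. There is therefore a tight family of random variables $K_E$ with
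\[
|\zeta_1(t)|^2+|\zeta_2(t)|^2\le K_Ee^{\gamma t}\qquad(0\le t\le\ell).
\]
By~\eqref{eq.entries}, $\int_s^\ell\tr G_E\le K_Ee^{-(1/2-\gamma)s}/(1-2\gamma)$. This settles the case $a\ge1$.

For $|a|<1$ we must also integrate over $(\ell,\infty)$. Let $\hat f,\hat g$ solve $\Gop^\ell h=h$ with the same initial data as $f,g$. Then $h_j(\ell+\cdot)=h_j(\ell)\hat f+h_j'(\ell)\hat g$. As $\omega(\ell)=1$, we also have $|\zeta_j(\ell)|^2=p(\ell)\bigl(h_j(\ell)^2+h_j'(\ell)^2\bigr)$. So~\eqref{eq.shift} and the Cauchy--Schwarz inequality give
\[
\int_\ell^\infty\tr G_E\le\frac{|\zeta_1(\ell)|^2+|\zeta_2(\ell)|^2}{2\sqrt E}\,Q\le\frac12K_EE^{\gamma-1/2}Q,\qquad Q=\int_0^\infty w^\ell\,(\hat f^2+\hat g^2).
\]
The law of $Q$ does not depend on $E$, and $Q<\infty$ a.s.\ by Lemma~\ref{lem.basic}(ii). Hence the bound tends to $0$ in probability.
\end{proof}

\subsection{Coefficient matrices and transfer matrices}

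\begin{lemma}\label{lem.det}
Let $H_n,H$ be integrable coefficient matrices on $[0,s]$, and suppose that $P_n(t)=\int_0^t(H_n-H)$ tends to $0$ uniformly. Then $\int_0^s\varphi H_n\to\int_0^s\varphi H$ for every continuous $\varphi$, and the transfer matrices satisfy $T_{H_n}\to T_H$ compactly on $[0,s]\times\CC$.
\end{lemma}

\begin{proof}
The integrals $\int_0^s\|H_n\|\le\int_0^s\tr H_n$ are bounded. The first claim holds for step functions, and so for continuous functions by uniform approximation. For the second, $T_H'=zJHT_H$, and integration by parts gives
\[
(T_{H_n}-T_H)(t)=zJ\int_0^tH_n(T_{H_n}-T_H)+zJ\Bigl(P_n(t)T_H(t)-\int_0^tP_nT_H'\Bigr).
\]
The last term tends to $0$ uniformly for $t\le s$ and bounded $z$. Gronwall's lemma concludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.vague} and Corollary~\ref{cor.TM}]
Work on the space of Proposition~\ref{prop.coupling}. By Lemma~\ref{lem.det}, it is enough to show that
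\[
P_E(r)=\int_0^r(\tilde G_E-\tilde R)=\int_0^{\eta_E(r)}G_E-\int_0^{\eta(r)}G
\]
tends to $0$ compactly on $\cI$, in probability. On $[0,r_0]$ with $r_0<1$ this follows from Proposition~\ref{prop.coupling}, since $\eta_E\to\eta$ uniformly there. This covers $\beta\le2$. If $\beta>2$, then
\[
\sup_{r\le1}\|P_E(r)\|\le\sup_{r\le r_0}\|P_E(r)\|+\int_{\eta_E(r_0)}^{\eta_E(1)}\tr G_E+\int_{\eta(r_0)}^\infty\tr G.
\]
Let $E\to\infty$ and then $r_0\to1$, using Lemma~\ref{lem.tail} and the integrability of $\tr G$.
\end{proof}

\section{Spectral convergence}\label{sec.spectral}

\subsection{The boundary condition seen from a fixed time}

We stay on the space of Proposition~\ref{prop.coupling}. Fix $z\in\HH$, let $u$ be the solution~\eqref{eq.u}, and put $\mu_E(s)=u_1(s)/u_2(s)$. Since $u(s)=T_E(s,z)u(0)$,
\begin{equation}\label{eq.m}
m_E(z)=T_E(s,z)^{-1}\cdot\mu_E(s).
\end{equation}
Thus $\mu_E(s)$ acts as the boundary condition that the rest of the half-line imposes at time $s$.

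\begin{lemma}\label{lem.bc}
For all $\beta>0$ and $a>-1$, we have $\mu_E(s)\in\HH$, and $\mu_E(s)\to x_\infty$ in the iterated limit.
\end{lemma}

\begin{proof}
All processes are evaluated at time $s$. Let
\[
\kappa=\frac{\psi'-i\omega\psi}{\psi'+i\omega\psi}.
\]
By Lemma~\ref{lem.basic}(i), $|\kappa|<1$ and $\kappa$ is independent of $\xi$. By~\eqref{eq.u} and~\eqref{eq.zeta},
\[
\kappa=\frac{u_1\zeta_1+u_2\zeta_2}{u_1\bar\zeta_1+u_2\bar\zeta_2}=e^{2i\xi}\,\frac{\mu_E-Z_E}{\mu_E-\bar Z_E}.
\]
So $\mu_E$ is strictly closer to $Z_E$ than to $\bar Z_E$, which means $\mu_E\in\HH$. Subtracting both sides from $e^{2i\xi}$ gives the identity
\begin{equation}\label{eq.key}
|\mu_E-\bar Z_E|=\frac{2y_E}{|e^{2i\xi}-\kappa|}.
\end{equation}

We claim that there is a constant $C=C(\beta)$ such that, for all $s\ge1$ and $\delta>0$,
\begin{equation}\label{eq.anti}
\limsup_{E\to\infty}\PP\bigl[|e^{2i\xi}-\kappa|\le\delta\bigr]\le C\delta.
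\end{equation}
Since $\theta$ is deterministic, $e^{2i(\xi+\theta)}$ and $e^{2i\theta}\kappa$ are independent, and their distance is $|e^{2i\xi}-\kappa|$. By Proposition~\ref{prop.coupling}, the first converges in law to $e^{i\phi}$, where $\phi$ is a centered Gaussian of variance $2s/\beta$. The second lies in the unit disk. Along a subsequence that attains the upper limit, we may thus assume that the pair converges in law to $(e^{i\phi},\kappa_*)$, with $\kappa_*$ independent of $\phi$. By the portmanteau theorem, the left side of~\eqref{eq.anti} is at most $\sup_{c\in\CC}\PP[|e^{i\phi}-c|\le\delta]$. The density of $e^{i\phi}$ on the unit circle is bounded uniformly in $s\ge1$, and a disk of radius $\delta$ meets the circle in an arc of length at most $2\pi\delta$. This proves~\eqref{eq.anti}.

Combining~\eqref{eq.key}, \eqref{eq.anti} and $Z_E(s)\to Z(s)$, we get for every $\varepsilon>0$
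\[
\limsup_{E\to\infty}\PP\bigl[|\mu_E(s)-x_\infty|>2\varepsilon\bigr]\le\PP\bigl[|Z(s)-x_\infty|\ge\varepsilon\bigr]+\PP\bigl[2y(s)\ge\varepsilon\delta\bigr]+C\delta.
\]
As $s\to\infty$, $Z(s)\to x_\infty$ and $y(s)\to0$ a.s. Let $s\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{Convergence of the Weyl--Titchmarsh functions}

\begin{proof}[Proof of Theorem~\ref{thm.WT}]
Fix $z\in\HH$, and use the chordal distance on the sphere. For fixed $s$, Proposition~\ref{prop.coupling} and Lemma~\ref{lem.det} give $T_E(s,z)\to T(s,z)$ in probability. The action of $\mathrm{SL}_2(\CC)$ on the sphere is continuous and the sphere is compact. So by~\eqref{eq.m}, the distance from $m_E(z)$ to $T(s,z)^{-1}\cdot\mu_E(s)$ tends to $0$ in probability as $E\to\infty$.

The latter point tends to $m(z)$ in the iterated limit. For $\beta\le2$ this follows from~\eqref{eq.LP}, because $\mu_E(s)\in\HH$. For $\beta>2$ it follows from~\eqref{eq.LC} and Lemma~\ref{lem.bc}. Hence $m_E(z)\to m(z)$ in probability.

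Every subsequence now has a further subsequence along which, a.s., $m_E\to m$ on a countable dense subset of $\HH$. All of these functions map $\HH$ holomorphically into $\HH$ (for $m$, because $G$ is positive definite). Vitali's theorem, applied after a Cayley transform, makes the convergence compact. Finally, compact convergence of Herglotz functions implies vague convergence of their measures~\cite[Chapter~7]{Rem}.
\end{proof}

\subsection{Asymptotics on the negative half-line}

\begin{proof}[Proof of Theorem~\ref{thm.asym}]
Take $E=\lambda$ in~\eqref{eq.zeta}, and now write $\zeta(-t)=e^{\rho(t)+i\xi(t)}$. The computations leading to~\eqref{eq.polar} and~\eqref{eq.parts} remain valid with $B(-t)$, $-b$ and $-\sqrt\lambda\,e^{t/2}$ in place of $B(t)$, $b$ and $\omega(t)$. Since $1/\omega$ now decays exponentially, \eqref{eq.parts} shows that $I_2$ and $I_4$ converge a.s.\ as $t\to\infty$.

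By~\eqref{eq.zeta}, the stated formulas hold with
\[
\chi=\xi+\frac\pi2,\qquad X(t)=\rho(t)-\frac t{2\beta}+\frac{B(-t)}{\sqrt\beta}-\log C_h.
\]
By~\eqref{eq.polar}, $X$ is an a.s.\ bounded process plus a continuous martingale whose bracket is at most a constant times $t$. The bound on $X$ follows from the Dambis--Dubins--Schwarz theorem and the law of the iterated logarithm.

For the phase, let $L=\Im M/\sqrt{2\beta}$. Fix an integer $k\ne0$ and $s>0$, and let $\Delta$ denote the increment over $[t,t+s]$. The exponential martingale gives
\[
\Bigl|\EE\exp\Bigl(ik\xi(t)+ik\Delta L+\frac{k^2}2\Delta\langle L\rangle\Bigr)\Bigr|=\bigl|\EE e^{ik\xi(t)}\bigr|\le1.
\]
As $t\to\infty$, $\Delta I_2$ and $\Delta I_4$ tend to $0$ boundedly. Hence so do $\Delta\langle L\rangle-\frac s{2\beta}$ and $\Delta\xi+\Delta\theta-\Delta L$. Since $\theta$ is deterministic, $\limsup_{t\to\infty}|\EE e^{ik\xi(t+s)}|\le e^{-k^2s/(4\beta)}$. As $s$ is arbitrary, $\EE e^{ik\xi(t)}\to0$ for every $k\ne0$.
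\end{proof}

\begin{thebibliography}{99}

\bibitem{ES} A.~Edelman and B.~D.~Sutton. From random matrices to stochastic operators. \emph{J. Stat. Phys.} 127 (2007).

\bibitem{EK} S.~N.~Ethier and T.~G.~Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{H} D.~Holcomb. The random matrix hard edge: rare events and a transition. \emph{Electron. J. Probab.} 23 (2018). arXiv:1610.05367.

\bibitem{KS} R.~Killip and M.~Stoiciu. Eigenvalue statistics for CMV matrices: from Poisson to clock via random matrix ensembles. \emph{Duke Math. J.} 146 (2009).

\bibitem{KN} S.~Kotani and F.~Nakano. Level statistics of one-dimensional Schr\"odinger operators with random decaying potential. arXiv:1210.4224.

\bibitem{KVV} E.~Kritchevski, B.~Valk\'o and B.~Vir\'ag. The scaling limit of the critical one-dimensional random Schr\"odinger operator. \emph{Comm. Math. Phys.} 314 (2012). arXiv:1107.3058.

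\bibitem{KP} T.~G.~Kurtz and P.~Protter. Weak limit theorems for stochastic integrals and stochastic differential equations. \emph{Ann. Probab.} 19 (1991).

\bibitem{P} V.~Painchaud. Operator level hard edge to bulk transition in $\beta$-ensembles via canonical systems. arXiv:2510.06120.

\bibitem{Pth} V.~Painchaud. PhD thesis, McGill University, 2026. Chapter~4, as cited in~\cite{P}.

\bibitem{PP} V.~Painchaud and E.~Paquette. Operator level soft edge to bulk transition in $\beta$-ensembles via canonical systems. arXiv:2502.10305.

\bibitem{RR} J.~A.~Ram\'irez and B.~Rider. Diffusion at the random matrix hard edge. \emph{Comm. Math. Phys.} 288 (2009).

\bibitem{Rem} C.~Remling. \emph{Spectral Theory of Canonical Systems}. De Gruyter, 2018.

\bibitem{T} G.~Teschl. \emph{Mathematical Methods in Quantum Mechanics}, 2nd edition. American Mathematical Society, 2014.

\bibitem{VV09} B.~Valk\'o and B.~Vir\'ag. Continuum limits of random matrices and the Brownian carousel. \emph{Invent. Math.} 177 (2009).

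\bibitem{VV17} B.~Valk\'o and B.~Vir\'ag. The $\mathrm{Sine}_\beta$ operator. \emph{Invent. Math.} 209 (2017). arXiv:1604.04381.

\end{thebibliography}

\end{document}
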